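\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
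\newcommand{\cH}{\mathcal{H}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Higher-order heat kernels on Lie groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of the heat kernel of a sum of even powers of generating left-invariant vector fields on an arbitrary connected Lie group of polynomial growth. The kernel satisfies higher-order Gaussian bounds for all times, in a geometry built from the Jordan decompositions of the vector fields, and after rescaling it converges to the heat kernel of a Rockland operator. We deduce that the semigroup is bounded on $L^1$ and that the Riesz transforms are bounded on $L^p$, $1<p<\infty$. We also obtain a necessary and sufficient algebraic condition for Gaussian bounds in the Carnot--Carath\'eodory distance. The kernel estimates extend to mixed orders and nonsymmetric forms.
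\end{abstract}

\section{Introduction}

This paper gives large-time estimates and asymptotics for heat kernels of higher-order invariant subelliptic operators on all connected Lie groups of polynomial growth. The expected Gaussian bounds are known to fail on such groups. We decide exactly when they fail, and we find the bounds which replace them. The general results are Theorems \ref{Thm::Gauss}, \ref{Thm::Limit}, and \ref{Thm::Riesz}. Here we describe their most important special case, Corollary \ref{Cor::Intro}.

Throughout, $G$ is a connected, noncompact Lie group of polynomial volume growth; in particular, $G$ is unimodular. We identify its Lie algebra $\fg$ with the left-invariant vector fields. Let $W_1,\ldots,W_r$ generate $\fg$, fix an integer $\kappa\geq1$, and consider the non-negative self-adjoint operator
\begin{equation}\label{Eqn::SumOfPowers}
 H=(-1)^\kappa\sum_{j=1}^rW_j^{2\kappa}.
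\end{equation}
Its heat kernel is defined by $e^{-tH}f=f*K_t$. Let $|g|$ be the Carnot--Carath\'eodory distance from the identity $e$ to $g$, and let $\Vol(\delta)$ be the Haar measure of $\{|g|<\delta\}$. By the \emph{classical Gaussian bounds} we mean
\begin{equation}\label{Eqn::Classical}
 |K_t(g)|\leq C\Vol\big(t^{1/2\kappa}\big)^{-1}\exp\Big(-c\big(|g|^{2\kappa}/t\big)^{\frac1{2\kappa-1}}\Big),\quad\forall t>0,\ g\in G.
\end{equation}
They hold when $\kappa=1$ and when $G$ is nilpotent, but not in general.

To describe what happens in general, we use the algebraic hull of $G$ (see Section \ref{Section::Hull}). This is a real algebraic group $\Gh=N\rtimes M$, with $N$ unipotent and $M$ compact, together with a proper homomorphism $\iota:G\to\Gh$ with cocompact image. For $X\in\fg$, write the Jordan decomposition of $d\iota(X)$ as $X^\el+X^\nil$. The semisimple part $X^\el$ generates a relatively compact group, and $X^\nil$ lies in the Lie algebra $\fn$ of $N$. Let $L$ be the smallest algebraic subgroup of $\Gh$ containing the groups $\exp(\R W_j^\el)$, and let $\fn_L$ be the Lie algebra of $L\cap N$.

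Assign weight $1/2\kappa$ to the elements of $\fn$ and weight $1/2$ to the elements of $\fn_L$. Let $\fn_{\geq a}$ be the span of the iterated brackets (of any length $\geq 1$) of total weight at least $a$, and set
\[
 Q:=\frac1{2\kappa}\sum_{i\geq1}\dim\fn_{\geq i/2\kappa}.
\]
Finally, let $\fn=\fn^{(1)}\supseteq\fn^{(2)}\supseteq\cdots$ be the lower central series.

\begin{corollary}\label{Cor::Intro}
Let $H$ be given by \eqref{Eqn::SumOfPowers}.
\begin{enumerate}[(a)]
\item There is a quasi-norm $\rho$ on $G$, given by \eqref{Eqn::rho}, such that the measure $V(t)$ of $\{\rho<t\}$ is comparable to $t^Q$ for $t\geq1$, and
\[
 |K_t(g)|\leq CV(t)^{-1}\exp\Big(-c\big(\rho(g)/t\big)^{\frac1{2\kappa-1}}\Big),\quad\forall t>0,\ g\in G.
\]
Moreover, $\sup_{t>0}\|e^{-tH}\|_{L^p\to L^p}<\infty$ for $1\leq p\leq\infty$.
\item $t^QK_t(e)$ has a finite, positive limit as $t\to\infty$.
\item The classical bounds \eqref{Eqn::Classical} hold if and only if $\fn_L\subseteq\fn^{(\kappa)}$.
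\item For $1<p<\infty$, the norms $\sum_j\|W_j^\kappa f\|_p$ and $\|H^{1/2}f\|_p$ are equivalent on $C_c^\infty(G)$.
\end{enumerate}
\end{corollary}

Corollary \ref{Cor::Intro} is proved in Section \ref{Section::PfCor}.

\begin{example}\label{Example::Intro}
\begin{enumerate}[(i)]
\item If $\kappa=1$, the condition in (c) is vacuous. If $G$ is nilpotent, then $L$ is trivial. In both cases we recover \eqref{Eqn::Classical}.
\item Let $G$ be the universal cover of the group of rigid motions of the plane, so that $N=\R^2\times\R$ and $M=SO(2)$. Each $W_j$ acts on the plane as an infinitesimal translation or as an infinitesimal rotation about some point. If all the rotations have the same center, then $\fn_L=0$, $Q=3/2\kappa$, and \eqref{Eqn::Classical} holds. Otherwise $\fn_L=\R^2$ and $Q=1+1/2\kappa$. In the latter case, heat spreads in the plane at the rate $t^{1/2}$, whatever the order of $H$.
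\item For a fixed list of vector fields, the validity of \eqref{Eqn::Classical} can depend on $\kappa\geq2$. Let $\fn$ be the complex Heisenberg algebra, with complex basis $X,Y,Z=[X,Y]$. Let $G=N\rtimes U(1)$, where the generator $\Theta$ of $U(1)$ acts on this basis with eigenvalues $i,i,2i$. For the list $\Theta,\Theta+Z,X,Y$, we have $\fn_L=\C Z=\fn^{(2)}$ and $Q=2/\kappa+\max\{2/\kappa,1\}$. Thus \eqref{Eqn::Classical} holds for the sum of fourth powers and fails for the sum of sixth powers.
\end{enumerate}
\end{example}

For second-order operators, the large-time theory on groups of polynomial growth is well understood. The bounds \eqref{Eqn::Classical} for $\kappa=1$ can be found in \cite{VSC}. Alexopoulos \cite{Alex} used homogenization to prove the boundedness of the Riesz transforms, and Dungey, ter Elst, and Robinson \cite{DERBook} treated complex coefficients. For higher-order operators, small-time bounds hold on every Lie group \cite{tER}. Global bounds, Riesz transforms, and asymptotics are available on homogeneous and nilpotent groups \cite{Hebisch,tERS,DERS}, and there are extensions to local direct products of compact and nilpotent groups \cite{DERSums}.

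Beyond these groups, much less was known. Dungey, ter Elst, and Robinson \cite{DERAnom} found that, on certain solvable groups, a higher-order kernel can exhibit second-order behavior for large time. Example \ref{Example::Intro}(ii) is an instance of their phenomenon; see also the survey \cite{tERSurvey}. For a large class of operators of order at least four, Dungey \cite{Dungey01} proved that \eqref{Eqn::Classical} holds only on local direct products of compact and nilpotent groups. The closest work to ours is his paper \cite{Dungey05} on the operators \eqref{Eqn::SumOfPowers}. It gives an analytic condition equivalent to \eqref{Eqn::Classical} and, for solvable $G$, a sufficient algebraic condition. Corollary \ref{Cor::Intro}(c) gives an algebraic condition which is necessary and sufficient for every $G$. As far as we know, the rate of decay of $K_t$, the boundedness of the semigroup on $L^1$, and the boundedness of the Riesz transforms were all open for general $G$ when $\kappa\geq2$.

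\subsection{Outline of the proof}

The main task is to find balls on which $tH$ satisfies estimates that are uniform in $t$.
\begin{enumerate}[(I)]
\item The solutions of $W_1^\kappa p=\cdots=W_r^\kappa p=0$ form a finite-dimensional representation of $G$. The Jordan decomposition in this representation shows that they are constant in the directions of $\fn_L$. It follows that $H^{1/2}$ controls \emph{first} differences in those directions (Lemma \ref{Lemma::FirstOrder}). This is the source of the weight $1/2$.
\item The weights define dilations of $\fn$. At every scale, the resulting balls admit cutoff functions and satisfy a translation estimate (Theorem \ref{Thm::Scaling}).
\item The translation estimate gives on-diagonal and H\"older bounds for $K_t$. The cutoff functions allow the use of Davies' exponential weights \cite{Davies}. Together these give the Gaussian bounds (Section \ref{Section::PfGauss}).
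\item Each moment of $K_t$ is a polynomial in $t$, up to an exponentially small error. This identifies the limit of the rescaled kernels (Section \ref{Section::PfLimit}).
\item The limit theorem allows an iteration in the manner of Avellaneda and Lin \cite{AL}, which handles the Riesz transforms for $p>2$ (Section \ref{Section::PfRiesz}).
\end{enumerate}

\section{Scaling}

We work in a more general setting than that of the introduction. Let $\cW_1,\ldots,\cW_r$ be finite subsets of $\fg$ whose union generates $\fg$, and let $\kappa_1,\ldots,\kappa_r\geq1$ be integers. Let $\fg_j$ be the Lie algebra generated by $\cW_j$, and set
\[
 w_j:=1/2\kappa_j,\qquad\kappa:=\max_j\kappa_j,\qquad w:=1/2\kappa.
\]
A \emph{word} is a product $W^\alpha$ of $|\alpha|\leq\kappa_j$ elements of a single $\cW_j$. Its degree is $\deg\alpha:=|\alpha|w_j\in[0,1/2]$. We write $\nabla f$ for the list of all $W^\alpha f$ with $\deg\alpha=1/2$, and $\cH\subseteq L^2(G)$ for the completion of $C_c^\infty(G)$ in the norm $\|f\|_2+\|\nabla f\|_2$. In the introduction, $\cW_j=\{W_j\}$, $\kappa_j=\kappa$, and $H=\nabla^*\nabla$.

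We set $R_gf(x):=f(xg)$ and $f*h(x):=\int f(y)h(y^{-1}x)\,dy$. The constants implicit in $\lesssim$ and $\approx$ never depend on scales, times, points, or test functions. Integration by parts gives $\|Wf\|_2^2\leq\|f\|_2\|W^2f\|_2$. Applying this to the words in each $\cW_j$ and iterating, we obtain
\begin{equation}\label{Eqn::Interp}
 \|W^\alpha f\|_2\lesssim\|f\|_2^{1-2\deg\alpha}\|\nabla f\|_2^{2\deg\alpha},\quad f\in\cH.
\end{equation}

\subsection{The algebraic hull}\label{Section::Hull}

We use the following structure theorem; see \cite[Theorem 2 and the discussion after it]{Losert}. There are a simply connected nilpotent Lie group $N$, a compact group $M$ acting faithfully on $N$, and a continuous homomorphism $\iota:G\to\Gh:=N\rtimes M$ with compact kernel and closed cocompact image, such that $N\iota(G)$ is dense. The group $\Gh$ is a real linear algebraic group with unipotent radical $N$. Since $G$ is connected, so is $M$. For $X\in\fg$, let $X^\el$ and $X^\nil$ be the semisimple and nilpotent parts of $d\iota(X)$. Then $X^\nil\in\fn$. Also, $\exp(\R X^\el)$ is relatively compact, because the eigenvalues of $X^\el$ are imaginary.

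We also use three standard facts about real algebraic groups (see \cite{Borel}). Images of algebraic homomorphisms are closed in the Lie topology. Algebraic subgroups of $N$ are connected. Finally, the algebraic hull $\fh'$ of a linear Lie algebra $\fh$ contains the Jordan components of the elements of $\fh$, and by a theorem of Chevalley \cite[Corollary 7.9]{Borel},
\begin{equation}\label{Eqn::Chevalley}
 [\fh',\fh']=[\fh,\fh].
\end{equation}

Let $\fe_j$ be the span of $\{X^\el:X\in\fg_j\}$, and let $\fl_0$ be the Lie algebra generated by $\fe_1,\ldots,\fe_r$. Let $L$ be the smallest algebraic subgroup of $\Gh$ containing $\exp(\R X^\el)$ for all $X\in\bigcup_j\fg_j$. Its Lie algebra $\fl$ is the algebraic hull of $\fl_0$. Set $\fn_L:=\fl\cap\fn$.

\begin{lemma}\label{Lemma::Hull}
We have $\fn_L\subseteq[\fl_0,\fl_0]$. The complement $M$ of $N$ can be chosen inside $L$, so that $\fl=\fn_L\rtimes\fm$. Moreover, $\Gh=\iota(G)M$.
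\end{lemma}
\begin{proof}
$X^\el$ and $d\iota(X)$ agree modulo $\fn$. Thus the image of $L$ in $\Gh/N$ is closed and contains the dense image of $G$, so it is everything. An extension of a compact group by a simply connected nilpotent Lie group splits \cite{Hochschild}. Hence $L\cap N$ has a compact complement in $L$, and we take this complement for $M$. The quotient of $L$ by the normal subgroup $\exp([\fl,\fn_L])M$ is a vector group. This algebraic subgroup therefore contains every relatively compact subgroup of $L$, and so it equals $L$. Thus $\fn_L=[\fl,\fn_L]\subseteq[\fl_0,\fl_0]$, by \eqref{Eqn::Chevalley}.

The only closed, connected, cocompact subgroup of $N$ is $N$. The Zariski closure of $\iota(G)$ maps onto $M$ and meets $N$ in such a subgroup, so it is $\Gh$. By \eqref{Eqn::Chevalley}, $\iota(G)$ is normal in $\Gh$. Then $\iota(G)M$ is a subgroup of the form $N'\rtimes M$, with $N'$ closed, connected, and cocompact. Hence $N'=N$.
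\end{proof}

Fix such an $M$. We identify $N$ with $\fn$ by the exponential map and write $\iota(g)=n(g)m(g)$, with $n(g)\in\fn$ and $m(g)\in M$. The map $n:G\to\fn$ is proper and, by Lemma \ref{Lemma::Hull}, surjective. It is an orbit map for an action of $G$ which preserves Lebesgue measure. By the uniqueness of invariant measures on homogeneous spaces, we may normalize Lebesgue measure so that
\begin{equation}\label{Eqn::Push}
 \int_GF(n(g))\,dg=\int_\fn F(x)\,dx.
\end{equation}

\subsection{The scaling result}

We begin with large scales. The following elements of $\fn$ are called \emph{generators}:
\begin{itemize}
\item $\Ad(m)W^\nil$, for $m\in M$ and $W\in\cW_j$, with weight $w_j$;
\item the elements of $\fn_L$, with weight $1/2$.
\end{itemize}
They generate an $M$-invariant subalgebra $\fn'$, and $\fn'\rtimes\fm$ contains $d\iota(\fg)$. By Lemma \ref{Lemma::Hull}, $\fn'=\fn$. Let $\fn_{\geq a}$ be the span of the iterated brackets of generators of total weight at least $a$. These spaces are $M$-invariant, $\fn_{\geq w}=\fn$, and $[\fn_{\geq a},\fn_{\geq b}]\subseteq\fn_{\geq a+b}$. Using an $M$-invariant inner product, decompose $\fn=\bigoplus_a\fn_a$ orthogonally, so that $\fn_{\geq a}=\bigoplus_{b\geq a}\fn_b$. For $x=\sum x_a$, set
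\[
 \delta_sx:=\sum_as^ax_a,\qquad\|x\|:=\max_a|x_a|^{1/a},\qquad Q:=\sum_aa\dim\fn_a.
\]
The brackets $[x,y]_s:=\delta_s^{-1}[\delta_sx,\delta_sy]$ converge as $s\to\infty$. For $s\in[1,\infty]$, let $N_s=(\fn,\cdot_s)$ be the corresponding nilpotent group. The group laws are polynomials of bounded degree, with coefficients continuous in $s\in[1,\infty]$, and $M$ acts on each $N_s$ by automorphisms. The group $N_\infty$ is graded by the $\fn_a$. Its Lie algebra is generated by the \emph{leading parts} of the generators, where the leading part of a generator $x$ of weight $a$ is $x_a$. With $n_s:=\delta_s^{-1}\circ n$, we have
\begin{equation}\label{Eqn::Cocycle}
 n_s(gh)=n_s(g)\cdot_s\Ad(m(g))n_s(h).
\end{equation}

At small scales we use the usual geometry. Give the elements of $\cW_j$ weight $w_j$, and choose a decomposition $\fg=\bigoplus_a\fg^a$ such that $\bigoplus_{b\leq a}\fg^b$ is the span of their iterated brackets of total weight at most $a$. Define $\delta_s$ and $\|\cdot\|$ on $\fg$ by the formulas above, and let $Q_0:=\sum a\dim\fg^a$. Normalize the Euclidean norm so that $\exp$ is a diffeomorphism on $\{\|Y\|<2\}$. Set
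\begin{equation}\label{Eqn::rho}
 \rho(g):=\begin{cases}\|Y\|,&g=\exp Y\text{ with }\|Y\|<1,\\1+\|n(g)\|,&\text{otherwise.}\end{cases}
\end{equation}
Let $B_s:=\{\rho<s\}$, a relatively compact open set, and let $V(s)$ be its measure. Note that $s$ has the units of time.

\begin{theorem}\label{Thm::Scaling}
\begin{enumerate}[(a)]
\item $\rho(g^{-1})=\rho(g)$ and $\rho(gh)\lesssim\rho(g)+\rho(h)$. Also, $V(s)\approx s^{Q_0}$ for $s\leq1$, and $V(s)\approx s^Q$ for $s\geq1$.
\item For every $s>0$, there is $\chi_s\in C_c^\infty(B_s)$ with $0\leq\chi_s\leq1$, $\chi_s(e)=1$, and $\int\chi_s\approx V(s)$, such that, for all words $W^\alpha$ and all $h\in G$,
\[
 \|W^\alpha\chi_s\|_\infty\lesssim s^{-\deg\alpha},\qquad\|R_h\chi_s-\chi_s\|_\infty\lesssim(\rho(h)/s)^w.
\]
\item For all $g\in G$, $t>0$, and $f\in\cH$,
\[
 \|R_gf-f\|_2\lesssim(\rho(g)/t)^w\big(\|f\|_2+t^{1/2}\|\nabla f\|_2\big).
\]
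\end{enumerate}
\end{theorem}

Let $|g|_s$ be the word length of $g$ with respect to the generating set $B_s$. Telescoping $\chi_{\rho(g)}(e)-\chi_{\rho(g)}(g)=1$ along a shortest word gives the first of the following estimates, and the second follows from the first and (a):
\begin{equation}\label{Eqn::WordLength}
 |g|_s\gtrsim(\rho(g)/s)^w,\qquad\int e^{-c|g|_s}\,dg\lesssim_cV(s)\quad(c>0).
\end{equation}

\subsection{Proof of Theorem \ref{Thm::Scaling}}

For $s\leq1$, use the coordinates $Y\mapsto\exp(\delta_sY)$ on $\{\|Y\|<2\}$. The rescaled brackets on $\fg$ converge as $s\to0$. Consequently, in these coordinates, the left-invariant fields $\delta_sZ$ ($Z\in\fg$) and $s^{w_j}W$ ($W\in\cW_j$) extend to families which are continuous in $s\in[0,1]$ in the $C^\infty$ topology. The fields $s^{w_j}W$ satisfy H\"ormander's condition for each $s\in[0,1]$. Chow's theorem holds uniformly over such a compact family, and gives the usual ball-box property (cf.\ \cite{NSW}):
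\begin{equation}\label{Eqn::BallBox}
 \text{each $g\in B_s$, $s\leq1$, is reached from $e$ in bounded time along the fields $\pm s^{w_j}W$.}
\end{equation}

\begin{proof}[Proof of (a) and (b)]
Symmetry follows from $n(g^{-1})=-\Ad(m(g))^{-1}n(g)$, and the volume estimates follow from the definitions and \eqref{Eqn::Push}. If $\rho(g)+\rho(h)$ is small, the quasi-triangle inequality follows from the uniform bounds on the fields $\delta_sZ$. Otherwise, apply \eqref{Eqn::Cocycle} with $s=1+\|n(g)\|+\|n(h)\|$.

For (b), it suffices to construct functions supported in $B_{2s}$ and then replace $s$ by $s/2$. Let $\chi$ be a smooth function on $\fg$ or on $\fn$, compactly supported in $\{\|x\|<1\}$, with $0\leq\chi\leq1$ and $\chi(0)=1$. For $s<1$, the function $\exp(\delta_sY)\mapsto\chi(Y)$ has the required properties.

For $s\geq1$ we use $\chi\circ n_s$. All weights are at least $w$, so $|n_s(h)|\lesssim(\rho(h)/s)^w$ when $\rho(h)\leq s$. Together with \eqref{Eqn::Cocycle}, this gives the H\"older estimate.

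It remains to bound the derivatives. Let $W\in\cW_j$. Conjugation by $\iota(\exp\tau W)$ preserves $\fe_j$, and hence so does $\ad d\iota(W)$. The same is true of its nilpotent part $\ad W^\nil$, which is a polynomial in $\ad d\iota(W)$. Expand a word $W^\alpha$ in $\cW_j$ using $d\iota(W)=W^\nil+W^\el$, and in each term commute the last factor from $\fe_j$ to the right. In the enveloping algebra $U(\gh)$, this gives
\[
 d\iota(W^\alpha)\in(W^\nil)^\alpha+U(\gh)\fe_j\subseteq(W^\nil)^\alpha+U(\fn)\fn_L+U(\gh)\fm,
\]
where we used $\fe_j\subseteq\fn_L+\fm$ and $[\fm,\fn_L]\subseteq\fn_L$. Since $\deg\alpha\leq1/2$, it follows that $d\iota(W^\alpha)\equiv P$ modulo $U(\gh)\fm$, where $P$ is a sum of products $Y_1\cdots Y_l$ with $Y_i\in\fn_{\geq a_i}$ and $\sum a_i\geq\deg\alpha$. Extend $\phi:=\chi\circ\delta_s^{-1}$ to a right $M$-invariant function on $\Gh$. It is annihilated by $U(\gh)\fm$, so
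\[
 W^\alpha(\chi\circ n_s)(g)=\big((\Ad(m(g))P)\phi\big)(n(g)).
\]
For $Y\in\fn_{\geq a}$, we have $|\delta_s^{-1}\Ad(m)Y|\leq s^{-a}|Y|$. The left-invariant fields of the groups $N_s$ are uniformly smooth on the support of $\chi$. Hence the right-hand side is $O(s^{-\deg\alpha})$.
\end{proof}

For (c) we need two lemmas. Let $\cP:=\{p\in C^\infty(G):\nabla p=0\}$. The finite dimensionality of such spaces is due to Antonelli and Le Donne \cite{ALD}. We give an argument which also yields an estimate.

\begin{lemma}\label{Lemma::Poincare}
$\cP$ is finite dimensional. For every nonempty, relatively compact, open $\Omega\subset G$, there are a compact set $\Omega'$ and a constant $C$ with
\[
 \inf_{p\in\cP}\|f-p\|_{L^2(\Omega)}\leq C\|\nabla f\|_{L^2(\Omega')},\quad\forall f\in C^\infty(G).
\]
\end{lemma}
\begin{proof}
Suppose $f_i\in C^\infty(G)$ is bounded in $L^2(\Omega)$ and $\nabla f_i$ is bounded in $L^2_{\mathrm{loc}}(G)$. We claim that $f_i$ is precompact in $L^2_{\mathrm{loc}}(G)$. Let $O$ be the set of points near which $f_i$ is bounded in $L^2$. Take $x\in O$ and $W\in\cW_j$, and apply the one-dimensional inequality
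\[
 \|u\|_{L^2(-T,T)}^2+\|u'\|_{L^2(-T,T)}^2\lesssim_{T,\epsilon}\|u\|_{L^2(-\epsilon,\epsilon)}^2+\|u^{(\kappa_j)}\|_{L^2(-T,T)}^2
\]
to $u(\tau)=f_i(y\exp\tau W)$. Integrating over $y$ near $x$, we see that $f_i$ and $Wf_i$ are bounded in $L^2$ near every point of $x\exp(\R W)$. These one-parameter groups generate $G$. Hence $O=G$, and each $Wf_i$ is bounded in $L^2_{\mathrm{loc}}$. By \eqref{Eqn::BallBox}, $R_gf_i-f_i\to0$ in $L^2_{\mathrm{loc}}$ as $g\to e$, uniformly in $i$. The claim follows from the Kolmogorov--Riesz theorem.

Applied to the multiples of one element of $\cP$, the claim shows that $\|\cdot\|_{L^2(\Omega)}$ is a norm on $\cP$. It also shows that the unit ball of this norm is precompact, so $\dim\cP<\infty$. Mollifying on the left, we conclude that every $f\in L^2_{\mathrm{loc}}$ with $\nabla f=0$ belongs to $\cP$. If the inequality failed for every $\Omega'$ and $C$, there would be smooth $f_i$, of norm one and orthogonal to $\cP$ in $L^2(\Omega)$, with $\nabla f_i\to0$ in $L^2_{\mathrm{loc}}$. A limit point would be a nonzero element of $\cP$ orthogonal to $\cP$.
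\end{proof}

\begin{lemma}\label{Lemma::FirstOrder}
For every $Y\in\fn_L$, there is $y\in G$ with $\iota(y)=\exp Y$ and
\[
 \|R_yf-f\|_2\lesssim_Y\|\nabla f\|_2,\quad\forall f\in\cH.
\]
\end{lemma}
\begin{proof}
$\cP$ is invariant under left translations. Define a representation $\sigma$ of $G$ on $\cP^*$ by $\langle\sigma(g)\lambda,p\rangle=\langle\lambda,p(g\,\cdot)\rangle$, and let $v\in\cP^*$ be evaluation at $e$. Then $p(g)=\langle\sigma(g)v,p\rangle$, and $d\sigma(W^\alpha)v=0$ whenever $\deg\alpha=1/2$. Thus $v$ is annihilated by every product of at least $\kappa_j$ elements of $\cW_j$. In particular, $d\sigma(X)^{\kappa_j}v=0$ for $X\in\fg_j$, so the semisimple part of $d\sigma(X)$ annihilates $v$.

Let $\fh:=(d\sigma\oplus d\iota)(\fg)$, a real linear Lie algebra. Let $\fe$ be the Lie algebra generated by the semisimple parts of $(d\sigma\oplus d\iota)(X)$, $X\in\bigcup_j\fg_j$. The first components of the elements of $\fe$ annihilate $v$, and the second components fill out $\fl_0$. By Lemma \ref{Lemma::Hull}, $Y$ is the second component of an element of $[\fe,\fe]$. By \eqref{Eqn::Chevalley}, $[\fe,\fe]\subseteq\fh$. So there is $\widetilde Y\in\fg$ with $d\iota(\widetilde Y)=Y$ and $d\sigma(\widetilde Y)v=0$.

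Set $y:=\exp\widetilde Y$. Then $R_yp=p$ for all $p\in\cP$. Lemma \ref{Lemma::Poincare}, with $\Omega=B_1\cup B_1y$, gives $\|R_yf-f\|_{L^2(B_1)}^2\lesssim\|\nabla f\|_{L^2(\Omega')}^2$. Apply this to $f(x\,\cdot)$, where $f\in C_c^\infty(G)$, and integrate over $x\in G$.
\end{proof}

\begin{proof}[Proof of (c)]
Set
\[
 E_s(f):=s^{1/2}\|\nabla f\|_2+\sum_j\sum_{W\in\cW_j}s^{w_j}\|Wf\|_2,\qquad\omega_s(f):=\sup_{g\in B_s}\|R_gf-f\|_2.
\]
We have $E_s\leq(s/t)^wE_t$ for $s\leq t$, and $E_t(f)\lesssim\|f\|_2+t^{1/2}\|\nabla f\|_2$ by \eqref{Eqn::Interp}. Since (c) is trivial when $\rho(g)\geq t$, it suffices to show $\omega_s\lesssim E_s$. For $s$ in any bounded interval, this follows from \eqref{Eqn::BallBox}.

Call a family $(g_s)_{s\geq1}$ in $G$ \emph{admissible} if there is $C$ with $\|R_{g_s}f-f\|_2\leq CE_s(f)$ for all $s$ and $f$. Let $\Sigma\subseteq N_\infty\rtimes M$ be the set of limits, as $s\to\infty$, of $(n_s(g_s),m(g_s))$ for admissible families. By \eqref{Eqn::Cocycle}, $\Sigma$ is a subgroup. It contains the following elements.
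\begin{itemize}
\item $(0,m(h))$ for $h\in G$, since constant families are admissible.
\item $(Y_{1/2},1)$ for $Y\in\fn_L$. Take $g_s=y^{\lfloor\sqrt s\rfloor}$, with $y$ as in Lemma \ref{Lemma::FirstOrder}.
\item $(\tau(W^\nil)_{w_j},1)$ for $W\in\cW_j$ and $\tau\in\R$. Indeed, the times at which the flow of $W^\el$ returns to a given neighborhood of the identity have bounded gaps. So we may choose $\tau_s=\tau s^{w_j}+o(s^{w_j})$ with $\exp(\tau_sW^\el)\to1$. Take $g_s=\exp(\tau_sW)$, and note that $\iota(g_s)=\exp(\tau_sW^\nil)\exp(\tau_sW^\el)$.
\end{itemize}
The closure of $\Sigma$ therefore contains $M$ and the one-parameter groups of the leading parts of all the generators. Hence $\Sigma$ is dense.

Cover the compact set $\{\|x\|\leq1\}\times M$ by finitely many left translates of $\{\|x\|<1/8\}\times M$ by elements of $\Sigma$, and let $(g_{i,s})_{s\geq1}$ be corresponding admissible families. The group laws converge uniformly on compact sets. Thus, for $s$ large, each $g\in B_s$ satisfies $\|n_s(g_{i,s}^{-1}g)\|<1/4$ for some $i$, and then $g\in g_{i,s}B_{s/2}$. This shows that there are $s_0$ and $C$ with
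\[
 \omega_s(f)\leq\omega_{s/2}(f)+CE_s(f),\quad\forall s\geq s_0.
\]
Since $E_{s/2}\leq2^{-w}E_s$, iteration completes the proof.
\end{proof}

\section{The main theorems}

Let $A$ be a constant complex matrix, indexed by the words of degree $1/2$, and set $q(f,h):=\langle A\nabla f,\nabla h\rangle$ for $f,h\in\cH$. For the rest of the paper we make the following assumption.

\begin{assumption}\label{Assumption::Garding}
There is $\mu>0$ such that $\Real q(f,f)\geq\mu\|\nabla f\|_2^2$ for all $f\in\cH$.
\end{assumption}

Then $q$ is a closed sectorial form. Let $H=\nabla^*A\nabla$ be the associated operator and $S_t:=e^{-tH}$. By the theory of sectorial forms \cite[Chapters VI and IX]{Kato}, $S_t$ is a holomorphic contraction semigroup, and
\begin{equation}\label{Eqn::Energy}
 \|\nabla S_t\|_{2\to2}\lesssim t^{-1/2}.
\end{equation}

\begin{remark}\label{Rmk::Symmetric}
Assumption \ref{Assumption::Garding} also holds for $H^*$, and it holds for $e^{i\theta}H$ uniformly for small real $\theta$.
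\end{remark}

\begin{theorem}\label{Thm::Gauss}
$S_tf=f*K_t$ for a continuous function $K_t$ with $\int K_t=1$. For every word $W^\alpha$ and every $l\geq0$, there are $C,c>0$ such that, for all $s,t>0$ and $g\in G$,
\begin{equation}\label{Eqn::Refined}
 |\partial_t^lW^\alpha K_t(g)|\leq Ct^{-l-\deg\alpha}V(t)^{-1}\exp\big(-c|g|_s+Ct/s\big).
\end{equation}
In particular, with different constants,
\begin{equation}\label{Eqn::Gauss}
 |\partial_t^lW^\alpha K_t(g)|\leq Ct^{-l-\deg\alpha}V(t)^{-1}\exp\Big(-c\big(\rho(g)/t\big)^{\frac1{2\kappa-1}}\Big).
\end{equation}
Moreover, $\|K_t\|_p\approx V(t)^{-1+1/p}$ for all $t>0$ and $1\leq p\leq\infty$.
\end{theorem}

\begin{remark}
The free parameter $s$ in \eqref{Eqn::Refined} detects different Gaussian exponents in different directions. In the second case of Example \ref{Example::Intro}(ii), write $n(g)=(x,\theta)\in\R^2\times\R$. For $1+|x|+|\theta|\leq t$, optimizing in $s$ gives the factor $\exp(-c|x|^2/t-c(\theta^{2\kappa}/t)^{1/(2\kappa-1)})$.
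\end{remark}

Recall that a homogeneous left-invariant differential operator on a graded group is a \emph{Rockland operator} if it is injective on the smooth vectors of every nontrivial irreducible unitary representation.

\begin{theorem}\label{Thm::Limit}
There is a Rockland operator $H_\infty$ on $N_\infty$, homogeneous of degree $1$ with respect to $\delta_t$, with the following properties. The closure of $-H_\infty$ generates a convolution semigroup with kernels $k_t=t^{-Q}k\circ\delta_t^{-1}$, where $k$ is an $M$-invariant Schwartz function. For all $b\geq0$ and $1\leq p\leq\infty$,
\begin{equation}\label{Eqn::Limit}
 \lim_{t\to\infty}t^{Q(1-1/p)}\big\|(1+\rho/t)^b(K_t-k_t\circ n)\big\|_{L^p(G)}=0.
\end{equation}
\end{theorem}

Unlike the previous two theorems, the last one requires symmetry.

\begin{theorem}\label{Thm::Riesz}
Suppose $H$ is self-adjoint. Then $\nabla H^{-1/2}$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$. For such $p$, $\|\nabla f\|_p\approx\|H^{1/2}f\|_p$ for all $f\in C_c^\infty(G)$.
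\end{theorem}

\section{A criterion for the classical Gaussian bounds}

Before proving the three theorems, we deduce the results of the introduction from them. In this section all the $\kappa_j$ equal $\kappa$, and $|g|$ and $\Vol$ are defined using the vector fields in $\bigcup_j\cW_j$.

\begin{proposition}\label{Prop::Criterion}
The bounds \eqref{Eqn::Classical} hold if and only if $\fn_L\subseteq\fn^{(\kappa)}$.
\end{proposition}
\begin{proof}
The $M$-invariant inner product on $\fn$ defines a left-invariant Riemannian distance $d_N$ on $N$. The group $G$ acts on $N$ properly, transitively, and isometrically, so $1+|g|\approx1+d_N(0,n(g))$. By Guivarc'h's theorem \cite{Guivarch}, $1+d_N(0,x)\approx1+\max_i|x^{(i)}|^{1/i}$, where the $x^{(i)}$ are the components of $x$ in complements of $\fn^{(i+1)}$ in $\fn^{(i)}$. Hence $\Vol(\delta)\approx\delta^D$ for $\delta\geq1$, where $D=\sum_i\dim\fn^{(i)}$.

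Every generator has weight at least $1/2\kappa$, so $\fn^{(i)}\subseteq\fn_{\geq i/2\kappa}$. If $\fn_L\subseteq\fn^{(\kappa)}$, then every bracket of generators of total weight $i/2\kappa$ lies in $\fn^{(i)}$, and the two filtrations agree. Then $\rho(g)\approx|g|^{2\kappa}$. Away from $e$ this follows from the previous paragraph, and near $e$ it is the ball-box theorem \cite{NSW}. Thus \eqref{Eqn::Gauss} gives \eqref{Eqn::Classical}.

If $\fn_L\not\subseteq\fn^{(\kappa)}$, the inclusion is strict for $i=\kappa$, and so $2\kappa Q=\sum_i\dim\fn_{\geq i/2\kappa}>D$. Suppose \eqref{Eqn::Classical} holds. Since $\int K_t=1$, there is $R$ such that, for all $t\geq1$,
\[
 \frac12\leq\int_{|g|<Rt^{1/2\kappa}}|K_t(g)|\,dg\lesssim t^{D/2\kappa-Q}.
\]
This is impossible for large $t$.
\end{proof}

\begin{remark}
Suppose $r=1$ and $\kappa\geq2$, so that $\nabla$ consists of all products of $\kappa$ elements of a generating set. Then $\fl$ is an ideal of $\gh$, and so $[\fm,\fn]\subseteq\fn_L$. The criterion forces $M$ to act trivially on $\fn/\fn^{(2)}$, and hence on $\fn$. It therefore holds exactly when $G$ is nilpotent modulo a compact normal subgroup, in agreement with \cite{Dungey01}.
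\end{remark}

\subsection{Proof of Corollary \ref{Cor::Intro}}\label{Section::PfCor}

Take $\cW_j=\{W_j\}$, $\kappa_j=\kappa$, and $A=I$. Since $\fn_{\geq1/2\kappa}=\fn$, the filtration does not change if every element of $\fn$ is declared a generator of weight $1/2\kappa$. Thus the two definitions of $Q$ agree. Parts (a), (c), and (d) follow from Theorem \ref{Thm::Gauss}, Proposition \ref{Prop::Criterion}, and Theorem \ref{Thm::Riesz}, respectively. Theorem \ref{Thm::Limit} gives $t^QK_t(e)\to k(0)$. This limit is positive because $K_t(e)=\|K_{t/2}\|_2^2\approx t^{-Q}$, which proves (b). \qed

\section{Proof of Theorem \ref{Thm::Gauss}}\label{Section::PfGauss}

\subsection{On-diagonal and H\"older bounds}

Translation estimates are a familiar route to on-diagonal bounds for Markov semigroups (see \cite{VSC}). Here there is no a priori bound on $L^1$, and we use left invariance in its place.

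\begin{lemma}\label{Lemma::OnDiagonal}
$S_tf=f*K_t$, where $K_t$ is continuous, $\|K_t\|_2^2+\|K_t\|_\infty\lesssim V(t)^{-1}$, and
\begin{equation}\label{Eqn::Holder}
 |K_t(gh)-K_t(g)|+|K_t(hg)-K_t(g)|\lesssim(\rho(h)/t)^wV(t)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Theorem \ref{Thm::Scaling}(c) and \eqref{Eqn::Energy} give
\begin{equation}\label{Eqn::L2Holder}
 \|(R_h-I)S_t\|_{2\to2}\lesssim(\rho(h)/t)^w.
\end{equation}
Let $\mathcal M$ be the average of $R_h$ over $h\in B_{\epsilon t}$. The operator $\mathcal MS_{2t}$ commutes with left translations and maps $L^2$ to bounded continuous functions, with norm at most $V(\epsilon t)^{-1/2}$. Since $G$ is unimodular, it is convolution with a function of $L^2$ norm at most $V(\epsilon t)^{-1/2}$. So it satisfies the same bound from $L^1$ to $L^2$. For $f\in L^1\cap L^2$ with $\|f\|_1\leq1$, we conclude
\[
 \|S_{2t}f\|_2\leq\|(I-\mathcal M)S_tS_tf\|_2+\|\mathcal MS_{2t}f\|_2\leq C\epsilon^w\|S_tf\|_2+V(\epsilon t)^{-1/2}.
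\]
The quantity $J:=\sup_{0<t\leq T}V(t)^{1/2}\|S_tf\|_2$ is finite. Since $V$ is doubling, $J\leq C'\epsilon^wJ+C_\epsilon$. Taking $\epsilon$ small gives $\|S_t\|_{1\to2}\lesssim V(t)^{-1/2}$. The same holds for $S_t^*$, so $S_t$ has a convolution kernel with $\|K_t\|_2\lesssim V(t)^{-1/2}$.

Next, $K_t=K_{t/2}*K_{t/2}$ and $(R_h-I)K_t=K_{t/2}*(R_h-I)S_{t/4}K_{t/4}$. The Cauchy--Schwarz inequality and \eqref{Eqn::L2Holder} now give continuity, the $L^\infty$ bound, and the estimate for the first term in \eqref{Eqn::Holder}. For the second term, apply this to $H^*$, whose heat kernel is $\overline{K_t(g^{-1})}$.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{Lemma::Davies}
There is $C$ such that, for all $\lambda\in[0,1]$, $s,t>0$, and words $W^\alpha$,
\[
 \big\|e^{\lambda|\cdot|_s}W^\alpha S_te^{-\lambda|\cdot|_s}\big\|_{2\to2}\leq Ct^{-\deg\alpha}e^{Ct/s}.
\]
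\end{lemma}
\begin{proof}
For $R>0$, let $\ell:=\lambda\min\{|\cdot|_s,R\}$ and $\phi:=(\ell*\chi_s)/\int\chi_s$. We have $|\ell(x)-\ell(y)|\leq1$ when $y^{-1}x\in B_s$. Hence $|\phi-\ell|\leq1$. Since $\int W^\beta\chi_s=0$ for nonempty words, Theorem \ref{Thm::Scaling}(b) also gives $|W^\beta\phi|\lesssim s^{-\deg\beta}$ for such words. Thus
\begin{equation}\label{Eqn::Leibniz}
 e^\phi W^\alpha e^{-\phi}=W^\alpha+\sum_\beta b_\beta W^\beta,\qquad|b_\beta|\lesssim s^{\deg\beta-\deg\alpha},
\end{equation}
where $\beta$ ranges over the proper subwords of $\alpha$. The same holds for $-\phi$. By \eqref{Eqn::Interp}, multiplication by $e^{\pm\phi}$ preserves $\cH$, and for every $\epsilon>0$,
\[
 \|e^{\pm\phi}\nabla e^{\mp\phi}f-\nabla f\|_2\leq\epsilon\|\nabla f\|_2+C_\epsilon s^{-1/2}\|f\|_2.
\]
For $C$ large, the form $q'(f,h):=q(e^{-\phi}f,e^\phi h)+Cs^{-1}\langle f,h\rangle$ therefore satisfies
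\[
 \Real q'(f,f)\approx|q'(f,f)|\approx\|\nabla f\|_2^2+s^{-1}\|f\|_2^2,
\]
uniformly in $s$, $\lambda$, and $R$. Its semigroup $e^{-Ct/s}e^\phi S_te^{-\phi}$ is thus contractive and satisfies \eqref{Eqn::Energy} uniformly. By \eqref{Eqn::Interp} and \eqref{Eqn::Leibniz},
\[
 \|e^\phi W^\alpha S_te^{-\phi}\|_{2\to2}\lesssim t^{-\deg\alpha}(1+t/s)^{1/2}e^{Ct/s}.
\]
Replace $\phi$ by $\ell$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Gauss}]
Let $0<\epsilon\leq1$, $U:=B_{\epsilon\min\{s,t\}}$, and $\nu:=\max\{Q_0,Q\}$. Then $|U|\gtrsim\epsilon^\nu(1+t/s)^{-\nu}V(t)$. By \eqref{Eqn::Holder}, $K_t(g)$ differs by $O(\epsilon^wV(t)^{-1})$ from
\[
 |U|^{-2}\int_U\int_UK_t(y^{-1}gz)\,dy\,dz=|U|^{-2}\langle S_t1_U,1_{gU}\rangle.
\]
By Lemma \ref{Lemma::Davies}, this average is $O(|U|^{-1}e^{-|g|_s+Ct/s})$. After increasing $C$, we obtain
\[
 V(t)|K_t(g)|\lesssim\epsilon^w+\epsilon^{-\nu}E,\qquad E:=e^{-|g|_s+Ct/s}.
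\]
If $E\leq1$, take $\epsilon=E^{1/(\nu+w)}$. If $E>1$, use Lemma \ref{Lemma::OnDiagonal}. In both cases $V(t)|K_t(g)|\lesssim E^{w/(\nu+w)}$, which is \eqref{Eqn::Refined} without derivatives.

Combine this bound with \eqref{Eqn::WordLength} when $s\leq t$, and use $|g|_s\leq|g|_t$ when $s>t$. For a small fixed $\lambda>0$, we get
\[
 \|e^{\lambda|\cdot|_s}K_t\|_2\lesssim V(t)^{-1/2}e^{Ct/s}.
\]
Now write $W^\alpha K_t=K_{t/2}*W^\alpha S_{t/4}K_{t/4}$. Lemma \ref{Lemma::Davies}, the subadditivity of $|\cdot|_s$, and the Cauchy--Schwarz inequality give \eqref{Eqn::Refined} for $l=0$. The same factorization shows that $W^\alpha K_t(g)$ is holomorphic for $t$ in a sector. By Remark \ref{Rmk::Symmetric}, the estimate holds there with $|t|$ in place of $t$. Cauchy's estimates give \eqref{Eqn::Refined} for all $l$.

For \eqref{Eqn::Gauss}, we may assume $g\neq e$. Set $a:=(\rho(g)/t)^{1/(2\kappa-1)}$ and choose $s$ with $t/s=\epsilon a$. By \eqref{Eqn::WordLength}, $|g|_s\gtrsim\epsilon^wa$. Since $w<1$, \eqref{Eqn::Gauss} follows on taking $\epsilon$ small.

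Integrating \eqref{Eqn::Gauss} gives the upper bounds for $\|K_t\|_p$, as well as $\|\nabla K_t\|_1\lesssim t^{-1/2}$. For $f\in C_c^\infty(G)$,
\[
 |\langle S_tf-f,\chi_R\rangle|=\Big|\int_0^tq(S_\tau f,\chi_R)\,d\tau\Big|\lesssim(t/R)^{1/2}\|f\|_1.
\]
Since $\chi_R\to1$ pointwise as $R\to\infty$, we get $\int K_t=1$. Hence $\int_{B_{Ct}}|K_t|\geq1/2$ for some $C$, and H\"older's inequality gives the lower bounds for $\|K_t\|_p$.
\end{proof}

\section{Proof of Theorem \ref{Thm::Limit}}\label{Section::PfLimit}

Degrees of polynomials on $\fn$ always refer to the dilations $\delta_t$. We begin with the moments of $K_t$.

\begin{lemma}\label{Lemma::Moments}
Let $p$ be a polynomial on $\fn$. The right translates of $p\circ n$ span a finite-dimensional space. On this space, each of the operators $U_t^\pm:=\int K_t(y)R_{y^{\pm1}}\,dy$ equals a polynomial in $t$ plus $O(e^{-ct})$, for some $c>0$. If $p$ is homogeneous of degree $a$, the limit
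\[
 c(p):=\lim_{t\to\infty}t^{-a}\int K_t(g)p(n(g))\,dg
\]
exists, and it vanishes unless $a$ is an integer.
\end{lemma}
\begin{proof}
By \eqref{Eqn::Cocycle}, $p(n(gy))$ is a polynomial of bounded degree in $n(g)$, $\Ad(m(g))$, and $n(y)$. So the span is finite dimensional, and $\|R_y\|\lesssim(1+\rho(y))^b$ on it, for some $b$. By Theorem \ref{Thm::Gauss}, $U_t^\pm$ is a continuous semigroup which tends to $I$ as $t\to0$. Write it as $e^{-tZ}$. By \eqref{Eqn::Gauss}, $\|Z^le^{-tZ}\|\lesssim t^{b-l}$ for $t\geq1$. Taking $l>b$ shows that the nonzero eigenvalues of $Z$ have positive real part, which proves the second assertion. The last integral is $(U_t^+(p\circ n))(e)$. It is $O(t^a)$ by \eqref{Eqn::Gauss}, and the third assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Limit}]
\emph{Step 1: limits along subsequences.} By \eqref{Eqn::Cocycle},
\begin{equation}\label{Eqn::Difference}
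 n_t(y^{-1}g)=\Ad(m(y))^{-1}\big(n_t(y)^{-1}\cdot_tn_t(g)\big).
\end{equation}
In particular, $\rho(y^{-1}g)/t\leq1/t+\|n_t(y)^{-1}\cdot_tn_t(g)\|$. So \eqref{Eqn::Holder} and \eqref{Eqn::Gauss} show that, as $t\to\infty$, the functions $t^QK_{t\tau}(g)$ are bounded and asymptotically equicontinuous in $(\tau,n_t(g))$ on compact subsets of $(0,\infty)\times\fn$. Recall that $n_t$ is surjective. By the Arzel\`a--Ascoli argument, every sequence $t\to\infty$ has a subsequence along which
\begin{equation}\label{Eqn::Subseq}
 \sup_{g\in G}|t^QK_{t\tau}(g)-k_\tau(n_t(g))|\to0,
\end{equation}
locally uniformly in $\tau>0$, for some continuous function $k_\tau(x)$. The convergence is uniform on all of $G$ because of the decay in \eqref{Eqn::Gauss}, which also gives
\begin{equation}\label{Eqn::LimitBound}
 |\partial_\tau^lk_\tau(x)|\lesssim_l\tau^{-Q-l}\exp\big(-c(\|x\|/\tau)^{1/(2\kappa-1)}\big).
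\end{equation}

For fixed $h\in G$, \eqref{Eqn::Holder} gives $t^Q|K_{t\tau}(hg)-K_{t\tau}(g)|\to0$ uniformly in $g$. So $k_\tau$ is invariant under $m(G)$, and hence under $M$. Using this, \eqref{Eqn::Difference}, and \eqref{Eqn::Push}, we may pass to the limit in $K_{t\tau}*K_{t\tau'}=K_{t(\tau+\tau')}$. We obtain $k_\tau*k_{\tau'}=k_{\tau+\tau'}$ on $N_\infty$. Similarly, for $p$ homogeneous of degree $a$,
\begin{equation}\label{Eqn::LimitMoments}
 \int k_\tau(x)p(x)\,dx=c(p)\tau^a.
\end{equation}
In particular $\int k_\tau=1$, and $f\mapsto f*k_\tau$ is a strongly continuous semigroup on $L^2(N_\infty)$.

\emph{Step 2: uniqueness.} Let $Y_i\in\fn_{a_i}$ be a basis of $\fn$, regarded as left-invariant fields on $N_\infty$, and let $y_i$ be the dual coordinates. For a list $I=(i_1,\ldots,i_l)$, write $Y^I$ and $y^I$ for the corresponding products, and set $[I]:=a_{i_1}+\cdots+a_{i_l}$. For a Schwartz function $f$, Taylor's formula along one-parameter groups gives
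\[
 R_{y^{-1}}f=\sum_{|I|\leq2\kappa}\frac{(-1)^{|I|}}{|I|!}y^IY^If+O(|y|^{2\kappa+1})\quad\text{in }L^2(N_\infty).
\]
Integrate against $k_\tau(y)$. As $\tau\to0$, the error contributes $O(\tau^{(2\kappa+1)w})=o(\tau)$. By \eqref{Eqn::LimitMoments} and Lemma \ref{Lemma::Moments}, the terms with $0<[I]<1$ vanish, and those with $[I]>1$ are $o(\tau)$. Therefore
\[
 \lim_{\tau\to0}\frac{f-f*k_\tau}\tau=H_\infty f,\qquad H_\infty:=-\sum_{[I]=1}\frac{(-1)^{|I|}}{|I|!}c(y^I)Y^I.
\]
The operator $H_\infty$ does not depend on the subsequence. The Schwartz space is dense and, by \eqref{Eqn::LimitBound}, invariant under the semigroup, so it is a core for the generator. Hence $k_\tau$ does not depend on the subsequence either, and \eqref{Eqn::Subseq} holds as $t\to\infty$. It follows that $k_\tau=\tau^{-Q}k\circ\delta_\tau^{-1}$, where $k:=k_1$. Now \eqref{Eqn::Limit} follows from \eqref{Eqn::Subseq}, \eqref{Eqn::Gauss}, and \eqref{Eqn::LimitBound}.

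\emph{Step 3: regularity.} Suppose $H_\infty$ annihilates a smooth vector $v$ of a unitary representation $\pi$, and set $u(x):=\langle\pi(x)v,v\rangle$. All left-invariant derivatives of $u$ are bounded, and $H_\infty u=0$. Apply the identity $f-f*k_\tau=\int_0^\tau(H_\infty f)*k_{\tau'}\,d\tau'$ to the products of $u$ with dilates of a cutoff function. In the limit, $u=u*k_\tau$. Thus
\[
 \|R_yu-u\|_\infty\leq\|u\|_\infty\|R_{\delta_\tau^{-1}y}k-k\|_1\to0\quad\text{as }\tau\to\infty.
\]
So $u$ is constant and $v$ is an invariant vector. This shows that $H_\infty$ is a Rockland operator, and hence so are its powers.

By the theorem of Helffer and Nourrigat \cite{HN}, suitable powers of $H_\infty$ satisfy maximal subelliptic estimates. Consequently, for each left-invariant differential operator $P$, there is $l$ with $|Pf(0)|\lesssim\|H_\infty^lf\|_{L^2(\|x\|<1)}+\|f\|_{L^2(\|x\|<1)}$. Apply this to the left translates of $k$. Since $H_\infty^lk_\tau=(-\partial_\tau)^lk_\tau$, \eqref{Eqn::LimitBound} shows that $k$ is a Schwartz function.
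\end{proof}

\section{Proof of Theorem \ref{Thm::Riesz}}\label{Section::PfRiesz}

For large $t$, the kernel $\nabla K_t$ may oscillate at the unit scale. As in the second-order case \cite{Alex}, this is an obstacle when $p>2$. We show that the oscillation is confined to a fixed finite-dimensional space.

\subsection{Regularity at large scales}

Let $p$ be a polynomial on $\fn$ of degree at most $1/2$. For $t\geq1$, \eqref{Eqn::Gauss} gives
\begin{equation}\label{Eqn::PolyGrowth}
 |S_t(p\circ n)(x)|+t^{1/2}|\nabla S_t(p\circ n)(x)|\lesssim(t+\rho(x))^{1/2}.
\end{equation}
So the polynomial part of $S_t(p\circ n)=U_t^-(p\circ n)$ in Lemma \ref{Lemma::Moments} is constant in $t$. Thus $p^\sharp:=\lim_{t\to\infty}S_t(p\circ n)$ exists, and $S_tp^\sharp=p^\sharp$. Let $\cE$ be the finite-dimensional space of all such $p^\sharp$, and let $\cF:=\nabla\cE$.

\begin{lemma}\label{Lemma::Correctors}
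$\cF$ is invariant under left translations and consists of bounded real analytic functions. If $p$ is homogeneous of degree $a\leq1/2$, then $p^\sharp(x)-p(n(x))=o(\rho(x)^a)$ as $\rho(x)\to\infty$.
\end{lemma}
\begin{proof}
Since $[\fn_{\geq a},\fn_{\geq b}]\subseteq\fn_{\geq a+b}$, the Campbell--Hausdorff formula shows that translations of $N$ do not raise the degrees of polynomials. Neither does the action of $M$. Hence $\cE$ and $\cF$ are left-invariant. Their elements are matrix coefficients of finite-dimensional representations, so they are real analytic. Letting $t\to\infty$ in \eqref{Eqn::PolyGrowth} shows that $\nabla p^\sharp$ is bounded.

Since $\int K_t=1$, the function $p^\sharp-p\circ n$ is a finite linear combination of functions $(R_y-I)(p\circ n)$. With $s=\rho(x)\to\infty$, \eqref{Eqn::Cocycle} gives
\[
 s^{-a}(R_y-I)(p\circ n)(x)=p(n_s(xy))-p(n_s(x))\to0.\qedhere
\]
\end{proof}

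\begin{proposition}\label{Prop::LargeScale}
There is $\beta>1/2$ such that, for all $1\leq s\leq t$, $x\in G$, and $f\in L^\infty$,
\[
 \inf_{F\in\cF}\sup_{xB_s}|\nabla S_tf-F|\lesssim s^{-1/2}(s/t)^\beta\|f\|_\infty.
\]
\end{proposition}
\begin{proof}
By left invariance, we may take $x=e$. Choose $b>1/2$ such that no monomial has degree in $(1/2,b)$, and fix $\beta\in(1/2,b)$. For $t\geq1$, set
\[
 \Lambda_t:=(1+\rho/t)^b\approx(1+\|n_t\|)^b,\qquad[u]_t:=\inf_{h\in\cE}\|(u-h)/\Lambda_t\|_\infty.
\]
We claim that there are $\theta\in(0,1/2]$ and $T\geq1/\theta$ with
\begin{equation}\label{Eqn::OneStep}
 [S_tu]_{\theta t}\leq\theta^\beta[u]_t,\quad\forall t\geq T.
\end{equation}
Since $S_t$ fixes the elements of $\cE$, it suffices to show $[S_tu]_{\theta t}\leq\theta^\beta$ when $|u|\leq\Lambda_t$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $u$.

By \eqref{Eqn::Limit} with $p=1$, \eqref{Eqn::Difference}, and the $M$-invariance of $k$,
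\[
 |S_tu-v\circ n_t|\leq o(1)\Lambda_t,\qquad v(\xi):=t^{-Q}\int u(y)k\big(n_t(y)^{-1}\cdot_t\xi\big)\,dy.
\]
Since $k$ is a Schwartz function, $|v(\xi)|\lesssim(1+\|\xi\|)^b$, and each derivative of $v$ is bounded on $\{\|\xi\|\leq1\}$, uniformly in $t$ and $u$. Let $P$ be the part of degree at most $1/2$ of the Taylor series of $v$ at $0$. Its coefficients are bounded, and $|v(\xi)-P(\xi)|\lesssim\|\xi\|^b$ for all $\xi\in\fn$. Lemma \ref{Lemma::Correctors} gives $|(P\circ\delta_t^{-1})^\sharp-P\circ n_t|\leq o(1)\Lambda_t$. Since $\|n_t\|^b\lesssim\theta^b\Lambda_{\theta t}$ and $\Lambda_t\leq\Lambda_{\theta t}$, we obtain $[S_tu]_{\theta t}\leq C\theta^b+o(1)$. Choosing first $\theta$ and then $T$ proves \eqref{Eqn::OneStep}.

If $t\leq4Ts$, the proposition holds with $F=0$. Otherwise, let $t_i:=\theta^it/4$, and let $l$ be the largest index with $t_l\geq Ts$. Then $t_l\approx s$ and $\tau:=t-s-\sum_{i<l}t_i\geq0$. Start with $S_\tau f$, which is $O(\|f\|_\infty)$, and apply \eqref{Eqn::OneStep} at the times $t_0,\ldots,t_{l-1}$. This gives $h\in\cE$ with
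\[
 |S_{t-s}f-h|\lesssim(s/t)^\beta\|f\|_\infty\Lambda_s.
\]
Since $\nabla S_tf-\nabla h=(S_{t-s}f-h)*\nabla K_s$, the result follows from \eqref{Eqn::Gauss}.
\end{proof}

\subsection{Completion of the proof}

By Theorem \ref{Thm::Scaling}(a), $G$ is a space of homogeneous type for the quasi-metric $\rho(x^{-1}y)$. We use the Calder\'on--Zygmund theorem of \cite{CW}. It states that an $L^2$-bounded operator whose kernel satisfies H\"ormander's integral condition in the input variable is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\leq2$. By duality, the same condition in the output variable gives boundedness for $2\leq p<\infty$.

Since $G$ is noncompact, $Q>0$. Hence $\|S_t\|_{1\to2}\to0$ as $t\to\infty$, and $H$ is injective. By the spectral theorem, the operators
\[
 T_{a,a'}:=\int_a^{a'}\nabla S_t\,\frac{dt}{\sqrt t},\quad0<a<a'<\infty,
\]
are uniformly bounded on $L^2$, and they converge strongly to $\sqrt\pi\,\nabla H^{-1/2}$ as $a\to0$ and $a'\to\infty$. So it suffices to estimate them uniformly in $a$ and $a'$. From \eqref{Eqn::Gauss} and \eqref{Eqn::Holder}, we have
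\begin{gather}
 \int_{\rho\geq s}|\nabla K_t|\lesssim t^{-1/2}\min\{1,t/s\},\label{Eqn::Tail}\\
 \|K_t(h\,\cdot)-K_t\|_1+\|R_hK_t-K_t\|_1\lesssim\min\{1,\rho(h)/t\}^{w/2}.\label{Eqn::L1Holder}
\end{gather}

\emph{The case $p\leq2$.} Since $\nabla K_t=K_{t/2}*\nabla K_{t/2}$, \eqref{Eqn::L1Holder} gives $\|\nabla K_t(h\,\cdot)-\nabla K_t\|_1\lesssim t^{-1/2}(\rho(h)/t)^{w/2}$. Use this for $t\geq\rho(h)$ and \eqref{Eqn::Tail} for $t<\rho(h)$. Integrating in $t$ gives H\"ormander's condition in the input variable.

\emph{The case $p>2$, small times.} Let $t\leq1$ and $h=\exp Y\in B_t$. We have
\[
 \|R_h\nabla K_t-\nabla K_t\|_1\leq\int\|R_{zhz^{-1}}K_{t/2}-K_{t/2}\|_1|\nabla K_{t/2}(z)|\,dz.
\]
The rescaled brackets on $\fg$ are bounded, so $\delta_t^{-1}\Ad(z)\delta_t$ is uniformly bounded for $z\in B_t$. Thus, for every $z\in G$, $|\delta_t^{-1}\Ad(z)Y|\lesssim e^{C|z|_t}(\rho(h)/t)^w$. By \eqref{Eqn::L1Holder}, the first factor in the integral is $O(e^{C\gamma|z|_t}(\rho(h)/t)^{w\gamma})$ for every sufficiently small $\gamma>0$. For $\gamma$ small, \eqref{Eqn::Refined} with $s=t$ and \eqref{Eqn::WordLength} bound the integral by $Ct^{-1/2}(\rho(h)/t)^{w\gamma}$. Together with \eqref{Eqn::Tail}, this gives H\"ormander's condition in the output variable for $T_{a,1}$.

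\emph{The case $p>2$, large times.} Let $\mathcal T:=T_{1,a'}$. For $x\in G$, let $\Pi_x$ be the orthogonal projection of $L^2(xB_1)$ onto the restriction of $\cF$ to $xB_1$. By Lemma \ref{Lemma::Correctors}, we may regard $\Pi_xu$ as an element of $\cF$, and $\|\Pi_xu\|_\infty\lesssim\|u\|_{L^2(xB_1)}$ uniformly in $x$. Define an $\cF$-valued operator $\Phi$ and a remainder $\Psi$ by
\[
 \Phi f(x):=\Pi_x\mathcal Tf\in\cF,\qquad\Psi f(x):=\mathcal Tf(x)-(\Pi_x\mathcal Tf)(x).
\]
Both are bounded on $L^2$, by Fubini's theorem. Since $|\mathcal Tf(x)|\leq\|\Phi f(x)\|_\infty+|\Psi f(x)|$, it suffices to bound them on $L^p$.

Because $\beta>1/2$, we may integrate Proposition \ref{Prop::LargeScale} in $t$. With the convention that $T_{s,a'}=0$ for $s\geq a'$, this gives
\begin{equation}\label{Eqn::Integrated}
 \inf_{F\in\cF}\sup_{xB_s}|T_{s,a'}f-F|\lesssim\|f\|_\infty,\quad\forall s\geq1.
\end{equation}
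Since $\Pi_xF=F$ for $F\in\cF$, the case $s=1$ shows that $\Psi$ is bounded on $L^\infty$. By interpolation, $\Psi$ is bounded on $L^p$.

Now let $x\neq x'$ and $d:=\rho(x^{-1}x')$. Choose $s\approx1+d$ with $s\geq1$ and $x'B_1\subseteq xB_s$. Suppose that $f$ is bounded and vanishes on $xB_{Cd}$, where $C$ is large. Then
\[
 \int_1^s\sup_{xB_s}|\nabla S_tf|\,\frac{dt}{\sqrt t}\lesssim\|f\|_\infty.
\]
If $d\leq1$, this holds because $s\lesssim1$. If $d>1$, it follows from \eqref{Eqn::Tail}, because $f$ vanishes within quasi-distance $s$ of $xB_s$. Combined with \eqref{Eqn::Integrated}, this yields a single $F\in\cF$ with $|\mathcal Tf-F|\lesssim\|f\|_\infty$ on $xB_1\cup x'B_1$. Therefore
\[
 \|\Phi f(x)-\Phi f(x')\|_\infty=\|\Pi_x(\mathcal Tf-F)-\Pi_{x'}(\mathcal Tf-F)\|_\infty\lesssim\|f\|_\infty.
\]
Taking the supremum over such $f$ gives H\"ormander's condition in the output variable for the kernel of $\Phi$. Thus $\Phi$ is bounded on $L^p$, and so is $\mathcal T$.

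We have shown that $\mathcal R:=\nabla H^{-1/2}$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$. For $f\in C_c^\infty(G)$, we have $\nabla f=\mathcal RH^{1/2}f$ and $H^{1/2}f=\mathcal R^*A\nabla f$. The equivalence of norms follows. \qed

\begin{center}
MSC 2020: 22E30 (Primary), 35K08, 35H20, 35B40, 43A80 (Secondary)

Keywords: heat kernel; Gaussian bounds; polynomial growth; higher-order subelliptic operators; Jordan decomposition; Rockland operators; Riesz transforms
\end{center}

\end{document}
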